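\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\atoms}{\text{\normalfont\scshape Atoms}}
\newcommand{\Rat}{\text{\normalfont\scshape Rat}}
\newcommand{\Par}[1]{\text{\normalfont\scshape Par}(#1)}
\newcommand{\dom}[1]{\text{\normalfont\scshape dom}(#1)}
\newcommand{\FMA}{\mathsf{FMA}}
\newcommand{\CFG}{\mathsf{CFG}}
\newcommand{\letter}[1]{\langle #1\rangle}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bsigma}{\boldsymbol\sigma}
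\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lp}{L_{\mathrm{path}}}
\newcommand{\Gt}{\bG_{\mathrm{tree}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tp}{top}

\title{Parikh's Theorem over Infinite Alphabets\\ Fails with Two Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an infinite alphabet, automata and context-free grammars with one register have rational commutative images. Danieli proved that with three registers an automaton can have an irrational image, and a grammar can have an image that no register automaton attains. The case of two registers was left open, as was the decidability of star-height one for one-register automata.

We show that two registers suffice for both separations, which is optimal. The witnesses are a deterministic automaton and a binary grammar, and they use neither labels nor constants. We then determine all inclusions between the rational sets and the commutative images of automata and grammars with a given number of registers.

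Finally, we prove that star-height one and Parikh-equivalence are undecidable for one-register automata. With two registers, it is undecidable whether an automaton has a rational image, and whether a grammar is Parikh-equivalent to an automaton.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{finite-memory automaton}~\cite{KF94} reads words over an infinite set of atoms. It keeps finitely many atoms in registers and can compare atoms only for equality. Its language is called \emph{quasi-regular}. Giving registers to the nonterminals of a context-free grammar yields the larger class of \emph{quasi-context-free} languages~\cite{CK98,BKL14}.

By Parikh's theorem~\cite{Parikh66}, finite automata and context-free grammars over a finite alphabet have the same commutative images, namely the semi-linear sets. Hofman, Juzepczuk, Lasota, and Pattathurajan~\cite{HJLP21} asked how much of this survives over infinite alphabets. They defined rational sets of data vectors, proved that one-register automata and binary one-register grammars have rational images, and conjectured the same for any number of registers. Lasota and Pattathurajan~\cite{LP21} confirmed the conjecture for hierarchical register automata.

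The closest earlier work is that of Danieli~\cite{Dan26}. It extends rationality to all one-register grammars and bounds by two the star-height of the image of a one-register automaton. It also refutes the conjecture, by means of an automaton with an irrational image and a grammar whose image is not that of any automaton. Each of these examples uses three registers and a constant. The concluding section of~\cite{Dan26} asks what happens with two registers, and whether one can decide if the image of a one-register automaton has star-height one. On the algorithmic side, Guttenberg, Kami\'nski, and Lasota~\cite{GKL26} recently showed that one can decide whether the images of given automata intersect.

Our results are as follows.
\begin{enumerate}
\item A deterministic two-register automaton, without labels or constants, can have an irrational commutative image.
\item A binary two-register grammar, without labels or constants, can have a commutative image that belongs to no quasi-regular language. Thus Parikh's theorem holds for grammars with $r\ge1$ registers exactly when $r=1$.
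\item Apart from the known inclusions, there are none between the rational sets and the images of $r$-register automata and $s$-register grammars. In particular, no fixed number of registers lets automata match all one-register grammars.
\item It is undecidable whether the image of a one-register automaton has star-height one. The properties that fail in items~1 and~2 are undecidable for two registers.
\end{enumerate}

The first two results follow the plan of~\cite{Dan26}. A graph is encoded in the multiplicities of atoms, a bound on the number of distinct atoms forces an atom to be remembered between its occurrences, and pumping forces adjacent atoms to be remembered together. The parsing trees and the use of interval overlaps also come from there. That paper uses blocks of three atoms, since a small increase of the Parikh vector can decrease the exponent of a two-atom block. We keep two-atom blocks, give their atoms unequal multiplicities, and require stability only for increments that can be repeated indefinitely. We also replace the separator constant by a bound on the density of distinct atoms.

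\section{Preliminaries}\label{s:prelim}

Our notation is that of~\cite{HJLP21,Dan26}.
\begin{itemize}
\item $\atoms$ is an infinite set, and $\N$ contains $0$.
\item Alphabets have the form $H\times\atoms$ for a finite set $H$ of \emph{labels}. Letters are written $\letter{\ell,a}$. When $|H|=1$ we omit the label and identify the alphabet with $\atoms$.
\item For finite $S\subseteq\atoms$, an \emph{$S$-permutation} is a permutation of $\atoms$ that is the identity on $S$. The set $S$ \emph{supports} an object if all $S$-permutations fix it. A set is \emph{orbit-finite} if, for some finite $S$, it consists of finitely many orbits of the $S$-permutations.
\item In a rooted tree, the root has depth zero and every node is its own ancestor.
\end{itemize}

\subsection{Rational sets of data vectors}

A \emph{data vector} $v$ is a finite multiset of letters, written additively. We write $\dom v$ for the set of letters occurring in it, $|v|$ for its size, and $|v|_\ell=\sum_a v(\letter{\ell,a})$. The \emph{Parikh image}, or \emph{commutative image}, $\Par L$ of a language $L$ is the set of multisets of letters of its words. Languages with equal images are \emph{Parikh-equivalent}.

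For sets of vectors, $Y+Y'$ is the set of sums $y+y'$ with $y\in Y$ and $y'\in Y'$, and $Y^*$ is the set of finite sums of elements of $Y$. A union $\bigcup_{i\in I}Y_i$ is \emph{orbit-finite} if $I$ is orbit-finite and $i\mapsto Y_i$ has a finite support. The class $\Rat$ of \emph{rational} sets is generated from singletons by sums, stars, and orbit-finite unions. The \emph{star-height} of a rational set is the minimal nesting depth of stars needed to express it. Sets of star-height at most one are \emph{semi-linear}.

\subsection{Parsing trees}

A \emph{linear form of height $h$} is an orbit-finite union $\bigcup_{i\in I}(g_i+P_i^*)$, where $g_i$ is a vector and $i\mapsto(g_i,P_i)$ has a finite support. Here $P_i=\emptyset$ if $h=0$, and otherwise $P_i$ is a linear form of smaller height. Every rational set has a linear form; see~\cite[Proposition~9]{HJLP21} and~\cite[Section~8]{Dan26}. We use the parsing trees of~\cite{Dan26} in the following version.

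\begin{lemma}\label{l:parse}
For every rational set $R$ there are $h\ge0$ and $N\ge1$ such that each $v\in R$ has a finite \emph{parsing tree} of depth at most $h$. Each node $t$ carries a vector $g_t$, a set of vectors $P_t$, and a support $S_t$ of $P_t$. With $\val(t)$ denoting the sum of the vectors $g_s$ in the subtree at $t$, the following hold.
\begin{enumerate}
\item[\textup{(P1)}] $|g_t|\le N$ and $|S_t|\le N$.
\item[\textup{(P2)}] The root has value $v$, and $\val(s)\in P_t$ for every child $s$ of $t$.
\item[\textup{(P3)}] If a nonempty set $Z$ of nodes is closed under ancestors, then $\sum_{t\in Z}(g_t+P_t^*)\subseteq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Induct on the height $h$ of a linear form for $R$. Write $v=g_i+v_1+\dots+v_k$ with $v_j\in P_i$, where $k=0$ if $h=0$. The root carries $g_i$, $P_i$, and a smallest support of $P_i$. Below it, attach parsing trees of $v_1,\dots,v_k$ for $P_i$. The index set has finitely many orbits and renaming preserves all sizes, so one $N$ serves for all $i$. For (P3), the part of $Z$ in each attached tree is empty or contributes a subset of $P_i$. The whole sum therefore lies in $g_i+P_i^*\subseteq R$.
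\end{proof}

\section{Finite-memory models and the main theorems}\label{s:models}

\subsection{Automata and grammars}

A \emph{valuation} of $r$ registers is an $r$-tuple of distinct atoms. A \emph{constraint} is a Boolean combination of equalities between variables and elements of a finite set $D\subseteq\atoms$ of \emph{constants}.

An \emph{$r$-register finite-memory automaton} has a finite set $Q$ of states, some of them accepting, an initial state and valuation, and finitely many rules. A rule consists of two states, a label, and a constraint on the old valuation, the input atom, and the new valuation. The new valuation may contain guessed atoms. A \emph{configuration} is a state with a valuation, and runs and acceptance are defined as usual. The automaton is \emph{deterministic} if every configuration has at most one successor on each letter. In a run $c_0,\dots,c_n$ on $\sigma_1\cdots\sigma_n$, \emph{step $i$} reads $\sigma_i$, and \emph{cut $i$} is the position just after $\sigma_1\cdots\sigma_i$. An atom is \emph{stored} at cut $i$ if it occurs in $c_i$.

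In an \emph{$r$-register context-free grammar}, every occurrence of a nonterminal carries a valuation, and the valuation of the start symbol is prescribed. Each of finitely many rules rewrites a nonterminal into a sequence of nonterminals and letters, subject to a constraint on all atoms involved. The grammar is \emph{binary} if these sequences have length at most two. We display only the relevant registers, express equalities by repeating variables, and leave all else unconstrained.

We write $\FMA_r$ and $\CFG_r$ for the classes with at most $r$ registers, $\FMA$ and $\CFG$ for their unions, and $\Par{\FMA_r}$ and so on for the classes of images. In both models, $D$-permutations preserve transitions and rule instances. This has the following standard consequence.

\begin{lemma}\label{l:split}
Suppose $a\notin D$ is not stored at some cut of an accepting run. Then replacing $a$ by a fresh atom everywhere after this cut gives an accepted word. The same holds for the yield of a subtree of a derivation whose root does not store $a$.
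\end{lemma}
\begin{proof}
Choose $b$ outside $D$, the word, and the configuration in question. Transposing $a$ and $b$ fixes that configuration, so it can be done in the rest of the run, or in the subtree.
\end{proof}

\subsection{Main results}

Automata translate into right-linear grammars, so $\FMA_r\subseteq\CFG_r$. We also rely on the following facts.

\begin{proposition}[\cite{HJLP21,Dan26}]\label{p:known}
We have $\Par{\CFG_1}\subseteq\Rat\subseteq\Par{\FMA}$. Every set in $\Par{\FMA_1}$ has star-height at most two, and the one-register language $L_{\mathrm{two}}=\bigl(\bigcup_{a}\letter{u,a}\letter{d,a}^*\bigr)^*$ has an image of star-height exactly two.
\end{proposition}

The next two theorems are therefore optimal in the number of registers.

\begin{theorem}\label{t:irr}
Some deterministic two-register automaton over $\atoms$, with no constants, has an irrational Parikh image.
\end{theorem}

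\begin{theorem}\label{t:cfg}
Some binary two-register grammar over $\atoms$, with no constants, is not Parikh-equivalent to any finite-memory automaton.
\end{theorem}

Together with two further separations, they complete the comparison of all these classes.

\begin{theorem}\label{t:all}
Among $\Rat$, $\Par{\FMA}$, $\Par{\CFG}$, and the classes $\Par{\FMA_r}$ and $\Par{\CFG_r}$ for $r\ge1$, the only inclusions between different classes are those obtained by transitivity from
\begin{gather*}
\Par{\FMA_r}\subseteq\Par{\FMA_{r+1}}\subseteq\Par{\FMA}\subseteq\Par{\CFG},\\
\Par{\FMA_r}\subseteq\Par{\CFG_r}\subseteq\Par{\CFG_{r+1}}\subseteq\Par{\CFG},\\
\Par{\CFG_1}\subseteq\Rat\subseteq\Par{\FMA}.
\end{gather*}
\end{theorem}

In the last theorem, the set of labels is part of the input.

\begin{theorem}\label{t:undec}
Each of the following problems is undecidable.
\begin{enumerate}
\item Given a one-register automaton, does its image contain all data vectors?
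\item Given a one-register automaton, does its image have star-height one?
\item Given a two-register automaton, is its image rational?
\item Given a two-register grammar, does its image belong to $\Par{\FMA}$?
\end{enumerate}
In particular, Parikh-equivalence of one-register automata is undecidable.
\end{theorem}

Table~\ref{tab:summary} compares these results with~\cite{Dan26}.

\begin{table}[htbp]
\centering
\caption{The questions left open in~\cite{Dan26}.}\label{tab:summary}
\medskip
\begin{tabular}{lll}
\hline
Question & Previously & Answer\\
\hline
Least $r$ with $\Par{\FMA_r}\not\subseteq\Rat$ & $2$ or $3$ & $2$ (Theorem~\ref{t:irr})\\
Least $r$ with $\Par{\CFG_r}\not\subseteq\Par{\FMA}$ & $2$ or $3$ & $2$ (Theorem~\ref{t:cfg})\\
Star-height one for $\FMA_1$ & open & undecidable (Theorem~\ref{t:undec})\\
\hline
\end{tabular}
\end{table}

\subsection{Organization of the paper}

Section~\ref{s:stab} defines the two separating languages and proves a stability lemma common to both. Sections~\ref{s:irr} and~\ref{s:cfg} apply it to rational sets and to automata, giving Theorems~\ref{t:irr} and~\ref{t:cfg}. Section~\ref{s:hier} proves Theorem~\ref{t:all}, and Section~\ref{s:undec} proves Theorem~\ref{t:undec}.

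\section{Commutative stability with two registers}\label{s:stab}

\subsection{The separating languages}

Put $(p_1,q_1)=(4,1)$ and $(p_2,q_2)=(3,2)$. We use two properties of these numbers: $p_\tau+q_\tau=5$, and the ratios $4$ and $3/2$ are multiplicatively independent.

Let $\Lp\subseteq\atoms^*$ consist of the words
\[
a_0^6\;a_1^6\,\bgamma_1\;a_2^6\,\bgamma_2\cdots a_k^6\,\bgamma_k,
\qquad k\ge1,\quad
\bgamma_i\in\{a_{i-1}^4a_i\,c:c\in\atoms\}^*,
\]
where $a_1\ne a_0$ and $a_{i+1}\notin\{a_{i-1},a_i\}$ for $1\le i<k$. Let $\Gt$ be the grammar with the following rules, for $\tau\in\{1,2\}$:
\begin{align*}
S&\to x^6\,A(x),\\
A(x)&\to\varepsilon\ \mid\ y^6\,E_\tau(x,y)\,A(y)\,A(x)\qquad(x\ne y),\\
E_\tau(x,y)&\to\varepsilon\ \mid\ x^{p_\tau}y^{q_\tau}z\,E_\tau(x,y).
\end{align*}
The atom $x$ in the first rule and the atom $z$ in the last are arbitrary. Put $X=\Par{L(\Gt)}$.

\begin{lemma}\label{l:models}
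$\Lp$ is recognized by a deterministic two-register automaton, and $L(\Gt)$ is generated by a binary two-register grammar. Neither uses constants.
\end{lemma}
\begin{proof}
The automaton reads groups of six letters. It checks the first two groups and stores $a_0$ and $a_1$, leaving an atom in place if a register already holds it. From then on the registers hold $a_{i-1}$ and $a_i$, and the state records which is which. A group starting with $a_{i-1}$ must be $a_{i-1}^4a_i$ followed by an arbitrary letter, which is not stored. A group starting with an atom in neither register must be the sixth power of that atom, which overwrites $a_{i-1}$. The automaton accepts at the end of every group but the first.

To make $\Gt$ binary, add a nonterminal for each proper suffix of a right-hand side. Such a nonterminal needs to store only $x$ and $y$, since $z$ is used once.
\end{proof}

\subsection{Tight vectors}

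A \emph{coloured tree} is a finite rooted tree whose edges are directed away from the root and have colour $1$ or $2$. A derivation of $\Gt$ chooses a coloured tree, an atom $\alpha(x)$ for each vertex $x$, a \emph{weight} $n_e\in\N$ for each edge $e$, and atoms $c_1,\dots,c_n$, where $n=\sum_e n_e$. The only restriction is that adjacent vertices receive different atoms. The resulting vector is
\begin{equation}\label{eq:vector}
\sum_x 6\alpha(x)+\sum_{e=(x,y)}n_e\bigl(p_{\tau(e)}\alpha(x)+q_{\tau(e)}\alpha(y)\bigr)+c_1+\dots+c_n,
\end{equation}
where $\tau(e)$ is the colour of $e$. Words of $\Lp$ have vectors of this form, with a path of colour $1$ as the tree. Hence $\Par{\Lp}\subseteq X$.

Suppose the vertex set $V$ of a coloured tree $T$ is itself a set of atoms. For an edge $e=(a,b)$, put $f_e=p_{\tau(e)}a+q_{\tau(e)}b$, and let $\one_V=\sum_{a\in V}a$. A \emph{realization} of $T$ with weights $(n_e)$ is a vector
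\[
6\cdot\one_V+\sum_e n_ef_e+c_1+\dots+c_n,
\]
where $n=\sum_e n_e$ and the $c_j$ are distinct atoms outside $V$. Every realization belongs to $X$. Its vertex set can be recovered as the set of atoms of multiplicity at least two.

\begin{lemma}\label{l:tight}
Every $v\in X$ satisfies $6\,|\dom v|\le|v|$. Equality holds if and only if $v$ is a realization of a coloured tree.
\end{lemma}
\begin{proof}
If the tree in~\eqref{eq:vector} has $k$ vertices, the vector has size $6(k+n)$. Its domain consists of the $k+n$ atoms $\alpha(x)$ and $c_j$. Equality means that they are pairwise distinct.
\end{proof}

We call $v\in X$ \emph{tight} if equality holds.

\begin{example}
For distinct atoms, the word $a^6\,b^6\,(a^4bc_1)(a^4bc_2)\,d^6\,(b^4dc_3)\in\Lp$ has the tight vector $14a+12b+7d+c_1+c_2+c_3$. It realizes the path $a,b,d$ with weights $2$ and $1$.
\end{example}

\subsection{Rigid trees}

The \emph{position} $\pos(a)\in\N^2$ of a vertex counts the edges of colours $1$ and $2$ on the path from the root to $a$.

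\begin{definition}
A coloured tree is \emph{rigid} if $(a,b)$ is an edge of colour $\tau$ whenever $\pos(b)-\pos(a)$ is the $\tau$th unit vector.
\end{definition}

For instance, a directed path of colour $1$ is rigid. For a coloured tree $T$ on $V\subseteq\atoms$, let $U_T\subseteq\Q^V$ be the span of the vectors $f_e$. Removing leaves one by one shows that these vectors are linearly independent, so $\dim U_T=|V|-1$.

\begin{lemma}\label{l:rigid}
Let $T,T'$ be coloured trees on $V$ with $U_T=U_{T'}$. If $T$ is rigid, then $T'=T$.
\end{lemma}
\begin{proof}
Define a linear map $\psi:\Q^V\to\Q$ by $\psi(a)=(-4)^i(-3/2)^j$, where $(i,j)$ is the position of $a$ in $T$. It vanishes on $f_e$ for every edge $e$ of $T$, hence on $U_{T'}$. An edge $(a,b)$ of colour $\tau$ in $T'$ therefore satisfies $\psi(b)/\psi(a)=-p_\tau/q_\tau$. Comparing the exponents of the primes $3$ and $2$ shows that $\pos(b)-\pos(a)$, computed in $T$, is the $\tau$th unit vector. So $(a,b)$ is an edge of colour $\tau$ in $T$. Both trees have $|V|-1$ edges, so they coincide.
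\end{proof}

\subsection{Stability under unbounded pumping}

Fix a finite set $V\subseteq\atoms$. The \emph{shadow} $\widehat v\in\N^{V\cup\{\circ\}}$ of a vector $v$ is obtained by replacing all atoms outside $V$ by a single symbol $\circ$. Call $v$ \emph{thin} if $v(a)\le1$ for all $a\notin V$. For a set of vectors $Y$, let $\widehat Y$ be the set of shadows of its thin members.

\begin{definition}
A \emph{$K$-decomposition} of a thin vector $v$ is an identity $\widehat v=u+w_1+\dots+w_m$ in $\N^{V\cup\{\circ\}}$ such that
\[
|u|\le K,\qquad V\subseteq\dom u,\qquad u+\{w_1,\dots,w_m\}^*\subseteq\widehat X.
\]
\end{definition}

\begin{lemma}\label{l:stable}
For every rigid tree $T$ on $V$ with at least one edge, and every $K$, there are weights with the following property. Let $v$ be a realization of $T$ with these weights, and let $\widehat v=u+w_1+\dots+w_m$ be a $K$-decomposition. Then for each edge $(a,b)$ of $T$ there is $j$ with $a,b\in\dom{w_j}$.
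\end{lemma}
\begin{proof}
We first choose the weights. There are finitely many vectors $u|_V-6\cdot\one_V$ with $|u|\le K$. Let $K'$ bound the coordinates, in the basis $(f_e)$, of those that lie in $U_T$. Choose integers $n_e>\max\{K',0\}$ such that
\begin{equation}\label{eq:generic}
\sum_e n_ef_e\notin U_{T'}\qquad\text{for every coloured tree }T'\ne T\text{ on }V.
\end{equation}
This is possible. There are finitely many trees $T'$. By Lemma~\ref{l:rigid} and the equality of dimensions, each excludes only a proper subspace of weight vectors. Finitely many proper subspaces do not cover all integer vectors with large coordinates.

Next we show that pumping preserves tightness. Put $\lambda(z)=|z|-6z(\circ)$, an additive function of $z$. A thin vector $v'$ with $V\subseteq\dom{v'}$ has $|V|+\widehat{v'}(\circ)$ distinct atoms. If $v'\in X$, then Lemma~\ref{l:tight} gives $\lambda(\widehat{v'})\ge6|V|$, with equality exactly when $v'$ is tight. Thus $\lambda(u+kw_j)\ge6|V|$ for all $k\in\N$, so $\lambda(u)\ge6|V|$ and $\lambda(w_j)\ge0$. Since
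\[
6|V|=\lambda(\widehat v)=\lambda(u)+\sum_j\lambda(w_j),
\]
we have $\lambda(w_j)=0$ for all $j$.

Fix $j$. For every $k\in\N$, the vector $\widehat v+kw_j$ is now the shadow of a thin tight vector, whose atoms of multiplicity at least two are exactly those of $V$. That vector realizes a coloured tree on $V$. Some tree $T'$ occurs for infinitely many $k$, and for these $k$,
\begin{equation}\label{eq:ray}
\sum_e n_ef_e+k\,w_j|_V\ \text{ is a nonnegative combination of the edge vectors of }T'.
\end{equation}
Two values of $k$ show that both $w_j|_V$ and $\sum_e n_ef_e$ lie in $U_{T'}$. By~\eqref{eq:generic}, $T'=T$. Write $w_j|_V=\sum_e\mu_{j,e}f_e$. Then~\eqref{eq:ray} gives $n_e+k\mu_{j,e}\ge0$ for infinitely many $k$, so $\mu_{j,e}\ge0$.

Finally,
\[
u|_V-6\cdot\one_V=\sum_e\Bigl(n_e-\sum_j\mu_{j,e}\Bigr)f_e .
\]
The coefficient of $f_e$ is at most $K'<n_e$, so $\mu_{j,e}>0$ for some $j$. All other coordinates of $w_j|_V$ in the basis are nonnegative. Hence $w_j$ is positive at both ends of $e$.
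\end{proof}

\section{Irrationality of Parikh images of two-register automata}\label{s:irr}

By Lemma~\ref{l:models}, it suffices to show that $R=\Par{\Lp}$ is irrational. Suppose it is rational, and take $h$ and $N$ from Lemma~\ref{l:parse}.

\subsection{Proof idea}

We realize a long path and map its vertices to nodes of a parsing tree.
\begin{enumerate}
\item By tightness, each node receives boundedly many vertices.
\item By stability, adjacent vertices are mapped to nodes on a common branch.
\item These two properties bound the tree-depth of the path, whereas long paths have large tree-depth~\cite{NO12}.
\end{enumerate}

Put $d=2N(h+1)$. Let $T$ be a directed path of colour $1$ on a set $V$ of $2^d$ atoms, and put
\[
K=N\sum_{i=0}^h(|V|+N)^i .
\]
Let $v$ realize $T$ with the weights from Lemma~\ref{l:stable}. Then $v\in R\subseteq X$. Fix a parsing tree of $v$. For $a\in V$, let $\tp(a)$ be the lowest common ancestor of the nodes $t$ with $g_t(a)>0$.

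\subsection{Locating the vertices}

\begin{claim}\label{c:few}
Each node is $\tp(a)$ for at most $2N$ atoms $a\in V$.
\end{claim}
\begin{proof}
Let $t=\tp(a)$. By (P1), it suffices to show that $a\in\dom{g_t}\cup S_t$. Otherwise $a$ occurs in $\val(s)$ and in $\val(s')$ for two different children $s,s'$ of $t$. Let $\pi$ transpose $a$ with an atom outside $\dom v\cup S_t$. Then $\pi\val(s)\in P_t$. Applying (P3) to the nodes outside the subtree at $s$ gives
\[
v-\val(s)+\pi\val(s)\in R .
\]
This vector has the size of $v$ and one more atom. Since $v$ is tight, this contradicts Lemma~\ref{l:tight}.
\end{proof}

\begin{claim}\label{c:branch}
If $(a,b)$ is an edge of $T$, then one of $\tp(a)$ and $\tp(b)$ is an ancestor of the other.
\end{claim}
\begin{proof}
For each atom of $V$ choose a \emph{witness}, a node $t$ such that $g_t$ contains the atom. Define a set $Z$ of nodes from the top down. The root is in $Z$. A child $s$ of $t\in Z$ is in $Z$ if its subtree contains a witness, or if $\val(s)$ contains an atom of $S_t\setminus V$. As $v$ is thin, each node has at most $|V|+N$ children in $Z$. Hence $N|Z|\le K$. All witnesses belong to $Z$.

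Let $s_1,\dots,s_m$ be the nodes outside $Z$ whose parents are in $Z$, and put
\[
g=\sum_{t\in Z}g_t,\qquad u=\widehat g,\qquad w_j=\widehat{\val(s_j)} .
\]
Then $\widehat v=u+\sum_j w_j$, with $|u|\le K$ and $V\subseteq\dom u$. Let $t$ be the parent of $s_j$. The atoms of $\val(s_j)$ outside $V$ are also outside $S_t$. An $(S_t\cup V)$-permutation can therefore move them to fresh atoms, producing a thin member of $P_t$ with shadow $w_j$. Add to $g$ any number of such copies, for any indices $j$, with different fresh atoms each time. The sum is thin, and it lies in $R$ by (P3). So we have a $K$-decomposition.

By Lemma~\ref{l:stable}, some $\val(s_j)$ contains both $a$ and $b$. The witnesses of $a$ and $b$ lie outside the subtree at $s_j$. Hence $\tp(a)$ and $\tp(b)$ are both ancestors of $s_j$.
\end{proof}

\subsection{The counting argument}

\begin{proof}[Proof of Theorem~\ref{t:irr}]
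Let $W$ be a subpath of $T$, and choose $a\in W$ with $\tp(a)$ of least depth. Then $\tp(a)$ is an ancestor of $\tp(b)$ for every $b\in W$. Indeed, by Claim~\ref{c:branch} and the minimality of the depth, this property passes from each vertex of $W$ to its neighbours in $W$.

Start with $W=T$, choose such a vertex $a_0$, and delete it. One of the remaining subpaths has at least $2^{d-1}$ vertices. Choose $a_1$ in it in the same way, and continue. We obtain distinct atoms $a_0,\dots,a_d$ such that all nodes $\tp(a_i)$ lie on one branch. A branch has at most $h+1$ nodes, so Claim~\ref{c:few} gives $d+1\le2N(h+1)=d$, a contradiction.
\end{proof}

\section{Two-register grammars are not Parikh-equivalent to automata}\label{s:cfg}

Suppose an automaton $\bA$ with $r\ge1$ registers, state set $Q$, and constants $D$ satisfies $\Par{L(\bA)}=X$.

\subsection{Proof idea}

We realize a tree and assign to each vertex the interval between its first and last occurrences in an accepted word.
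\begin{enumerate}
\item By tightness, a vertex is stored throughout its interval.
\item By stability, the intervals of adjacent vertices intersect.
\item For a rigid tree of large pathwidth, more than $r$ intervals then share a cut.
\end{enumerate}

\subsection{Rigid trees of large pathwidth}

The next proof uses the classical three-branch argument of Parsons~\cite{Parsons78}, arranged so that the trees are rigid.

\begin{lemma}\label{l:width}
For every $d\ge0$ there is a rigid tree $T_d$ with the following property. If its vertices are assigned nonempty intervals of integers, and the intervals of adjacent vertices intersect, then some integer lies in the intervals of $d+1$ vertices.
\end{lemma}
\begin{proof}
Let $T_0$ be a single vertex. Suppose all positions in $T_d$ lie in $[0,m]^2$. To build $T_{d+1}$, start from the root with a path of $2m+4$ edges of colour $1$. At each of its vertices $(i,0)$ with $i\in\{0,m+2,2m+4\}$, attach a path of two edges of colour $2$, and make its end the root of a copy of $T_d$.

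That copy lies in $[i,i+m]\times[2,m+2]$, and only its root has position $(i,2)$. First coordinates in different copies differ by at least two. The only vertices with second coordinate $1$ are the three at $(i,1)$. Two vertices whose positions differ by a unit vector are therefore consecutive on the initial path, or the ends of an attaching edge, or in the same copy. Thus $T_{d+1}$ is rigid.

Given intervals for $T_{d+1}$, each copy supplies an integer lying in $d+1$ of its intervals. Number the copies so that these integers satisfy $z_1\le z_2\le z_3$. Join a vertex of the first copy whose interval contains $z_1$ to a vertex of the third whose interval contains $z_3$. The connecting path avoids the second copy. The union of its intervals is an interval, so it contains $z_2$. Hence $z_2$ lies in the intervals of $d+2$ vertices.
\end{proof}

Let $T$ be a copy of $T_r$ on a set $V\subseteq\atoms\setminus D$, and put
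\[
M=|Q|\,(|V|+|D|+2)^r,\qquad K=(2|V|+M+1)(M+1).
\]
Let $v$ realize $T$ with the weights from Lemma~\ref{l:stable}, using only atoms outside $D$. Fix a word $\bsigma=\sigma_1\cdots\sigma_n$ with vector $v$ and an accepting run $c_0,\dots,c_n$ of $\bA$ on it. For $a\in V$, let $I_a$ be the set of cuts with an occurrence of $a$ on each side. It is a nonempty interval, since $v(a)\ge6$.

\subsection{A finite abstraction of the run}

The \emph{type} of cut $i$ consists of the state of $c_i$ and one entry for each register. The entry is the content of the register if this belongs to $V\cup D$. Otherwise it is \emph{old} if the content occurs in $\sigma_1\cdots\sigma_i$, and \emph{new} if it does not.

Let $\mathcal G$ be the directed multigraph on the types of the cuts $0,\dots,n$. It has at most $M$ vertices. Each step $i$ gives an edge from the type of cut $i-1$ to the type of cut $i$, labelled $\sigma_i$ if $\sigma_i\in V$ and $\circ$ otherwise.

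\begin{lemma}\label{l:lift}
For every walk in $\mathcal G$ from the type of cut $0$ to the type of cut $n$, the multiset of its labels belongs to $\widehat X$.
\end{lemma}
\begin{proof}
We build a run from $c_0$ along the walk, maintaining three conditions.
\begin{enumerate}
\item[(i)] The word read so far is the sequence of labels, with the symbols $\circ$ replaced by distinct atoms outside $V$.
\item[(ii)] The current configuration has the state and the atoms prescribed by the current type. Its registers marked old or new hold atoms outside $V\cup D$.
\item[(iii)] The registers marked new hold atoms that this run has not read.
\end{enumerate}
They hold initially. Suppose the current configuration is $c$ and the next edge comes from step $i$. By (ii), some $(V\cup D)$-permutation $\pi$ maps $c_{i-1}$ to $c$. We choose it so that the atoms of step $i$ lying neither in $V\cup D$ nor in $c_{i-1}$ go to atoms not yet read. Append the transition from $c$ to $\pi c_i$ that reads $\pi\sigma_i$. Condition (ii) is preserved.

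Let $b\notin V\cup D$ be an atom of step $i$ that does not occur in $\sigma_1\cdots\sigma_{i-1}$. Then $\pi b$ was not read before the appended transition. This follows from (iii) if $b$ occurs in $c_{i-1}$, and from the choice of $\pi$ otherwise. If $\sigma_i\notin V$, then $\sigma_i$ is such an atom, because $v$ is thin and avoids $D$. This gives (i). The content of a register that is new at cut $i$ is also such an atom, and it differs from $\sigma_i$. This gives (iii).

The run ends in the state of $c_n$, so it accepts. By (i), its word has a thin vector with the required shadow.
\end{proof}

\subsection{Intervals of adjacent vertices intersect}

\begin{lemma}\label{l:meet}
For every edge $(a,b)$ of $T$, we have $I_a\cap I_b\ne\emptyset$.
\end{lemma}
\begin{proof}
Mark each step that reads the first or last occurrence of an atom of $V$. Also mark each step that reaches a type for the first time. At most $2|V|+M$ steps are marked, and they cut the remaining steps into at most $2|V|+M+1$ segments. View each segment as a walk in $\mathcal G$, and erase cycles from it until it has no repeated vertex.

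What remains, together with the marked steps, is a walk of length at most $K$ from the type of cut $0$ to the type of cut $n$. It reads every atom of $V$ and visits every vertex of $\mathcal G$. Each erased cycle can therefore be inserted into it any number of times. Let $u$ be the multiset of labels of this walk, and let $w_1,\dots,w_m$ be those of the erased cycles. By Lemma~\ref{l:lift}, $\widehat v=u+\sum_jw_j$ is a $K$-decomposition.

By Lemma~\ref{l:stable}, one erased cycle reads both $a$ and $b$. Its steps come from a single segment, which contains no first or last occurrence of either atom. Every cut of that segment thus lies in $I_a\cap I_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cfg}]
By Lemmas~\ref{l:width} and~\ref{l:meet}, some cut lies in $I_a$ for $r+1$ atoms $a\in V$. One of them is not stored there. Lemma~\ref{l:split} gives an accepted word of length $|v|$ with $|\dom v|+1$ distinct atoms. As $v$ is tight, this contradicts Lemma~\ref{l:tight}. So $X\notin\Par{\FMA}$, and Lemma~\ref{l:models} supplies the required grammar.
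\end{proof}

\section{The register hierarchies}\label{s:hier}

\subsection{Grammars cannot save a register}

For $r\ge2$, let $C_r$ consist of the words $(a_1\cdots a_r)^n$ with $n\ge1$ and pairwise distinct atoms $a_i$. Clearly $C_r\in\FMA_r$, and its image is semi-linear.

\begin{lemma}\label{l:cyc}
$\Par{C_r}\notin\Par{\CFG_{r-1}}$.
\end{lemma}
\begin{proof}
Take a grammar with this image, with constants $D$ and right-hand sides of length at most $m$. Fix a set $W$ of $r$ atoms outside $D$. Nonterminals with valuations form finitely many orbits under $(W\cup D)$-permutations, and members of one orbit derive the same words over $W$. So there is $\beta\ge1$ such that any of them that derives a word over $W$ derives one of length at most $\beta$.

Take $n>m\beta$ and a derivation tree with vector $n\cdot\one_W$. Descend from the root, always to a child with a longest yield, until the yield is shorter than $n$. The vector $y$ of this yield satisfies $\beta<n/m\le|y|<n$. Replace the subtree by one whose vector $y'$ is over $W$ and has size at most $\beta$. The vector $n\cdot\one_W-y+y'$ lies in $\Par{C_r}$ and has domain $W$, so it is constant on $W$. Hence $y-y'$ is a positive multiple of $\one_W$.

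Every atom of $W$ thus occurs both inside and outside the original subtree. The root of that subtree stores all of them, since otherwise Lemma~\ref{l:split} would give a word with $r+1$ distinct atoms.
\end{proof}

\subsection{One-register grammars require arbitrarily many registers}

The following grammars are variants of those used in~\cite[Section~9]{Dan26} to obtain large star-height.

\begin{lemma}\label{l:nest}
For every $r\ge1$, we have $\Par{\CFG_1}\not\subseteq\Par{\FMA_r}$.
\end{lemma}
\begin{proof}
Consider the one-register grammar with rules
\begin{align*}
S&\to\letter{u_0,x}A_0(x),\qquad A_{r+1}(x)\to\varepsilon,\\
A_i(x)&\to\varepsilon\ \mid\ \letter{d_i,x}\letter{u_{i+1},y}A_{i+1}(y)A_i(x)\qquad(0\le i\le r).
\end{align*}
For $0\le i\le r$ and every atom $a$, each vector $v$ in its image satisfies
\begin{equation}\label{eq:nest}
|v|_{d_i}=|v|_{u_{i+1}},\qquad v(\letter{d_i,a})>0\ \Longrightarrow\ v(\letter{u_i,a})>0 .
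\end{equation}
Suppose an $r$-register automaton with constants $D$ has the same image. Consider the difference between the numbers of labels $d_i$ and $u_{i+1}$ in a prefix of an accepting run. It is determined by the orbit, under $D$-permutations, of the configuration reached. Indeed, an accepting continuation can be renamed to start anywhere in that orbit, and the whole word satisfies~\eqref{eq:nest}. There are finitely many orbits, so these differences are bounded in absolute value by some $\beta$.

Take $m>2\beta+2r$. The grammar can describe the complete $m$-ary tree with levels $0,\dots,r+1$, using distinct atoms outside $D$ for its vertices. An atom of level $i\le r$ then occurs once with label $u_i$ and $m$ times with label $d_i$. Fix an accepting run on a word with this vector. Such an atom is stored at every cut between its occurrences. Otherwise Lemma~\ref{l:split} would separate one of its $d_i$-letters from its only $u_i$-letter, contrary to~\eqref{eq:nest}.

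Let $a$ have level $i<r$, and consider the factor from its first to its last occurrence. It contains at least $m$ letters labelled $d_i$, hence more than $2r$ letters labelled $u_{i+1}$. These carry distinct atoms of level $i+1$. At most $2r$ atoms are stored at the two cuts bounding the factor, so one of those atoms occurs only inside it. Starting from the root, we obtain nested factors for atoms of levels $0,\dots,r$. At a cut inside the innermost one, all $r+1$ atoms are stored, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The listed inclusions hold by Section~\ref{s:models}. They place $\Par{\FMA_1}$ inside every class. We exclude the remaining inclusions according to the larger class.
\begin{itemize}
\item $\Par{\CFG_s}$ does not contain $\Par{\FMA_{s+1}}$ or $\Rat$, by Lemma~\ref{l:cyc}.
\item $\Par{\FMA_s}$ does not contain $\Par{\FMA_{s+1}}$ or $\Par{\CFG_1}$, by Lemmas~\ref{l:cyc} and~\ref{l:nest}.
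\item $\Rat$ does not contain $\Par{\FMA_2}$, by Theorem~\ref{t:irr}.
\item $\Par{\FMA}$ does not contain $\Par{\CFG_2}$, by Theorem~\ref{t:cfg}.
\end{itemize}
In each case, every class that the listed inclusions do not place inside the larger class contains one of the classes named.
\end{proof}

\section{Undecidability}\label{s:undec}

\subsection{Universality of Parikh images}

By Matiyasevich's theorem~\cite{Mat70}, it is undecidable whether a finite system of equations of the forms $x=1$, $x+y=z$, and $xy=z$ has a solution in $\N$. We may assume that an equation $x=1$ is present. We represent a product by a multiset with constant multiplicity, an idea used by Piskac and Kuncak~\cite{PK08} for quantified multiset constraints.

\begin{lemma}\label{l:dioph}
From such a system one can compute a one-register automaton whose image contains all data vectors if and only if the system has no solution.
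\end{lemma}
\begin{proof}
Let $H$ contain one label for each variable, and two labels $m_e,p_e$ for each product equation $e$. Call a vector $v$ a \emph{code} if the totals $|v|_x$ satisfy the linear equations and, for each equation $e$ of the form $xy=z$,
\begin{gather}
|v|_{m_e}=|v|_y,\qquad |v|_{p_e}=|v|_z,\notag\\
\bigl(v(\letter{m_e,a}),\,v(\letter{p_e,a})\bigr)\in\{(0,0),\,(1,|v|_x)\}\quad\text{for every atom }a.\label{eq:code}
\end{gather}
In a code, $|v|_z=|v|_{p_e}=|v|_x|v|_{m_e}=|v|_x|v|_y$, so the totals form a solution. Conversely, a solution gives a code: for each $e$, assign the pair $(1,x)$ to exactly $y$ atoms, and give each variable label its value as total. The zero vector is not a code. We construct an automaton whose image is the set of non-codes.

A nonzero vector $v$ is a non-code exactly when, for some atom $a$ occurring in $v$, either a condition on the totals fails or~\eqref{eq:code} fails at $a$. Let $\rho_a$ map $\letter{\ell,b}$ to $(\ell,1)$ if $b=a$, and to $(\ell,0)$ otherwise. The failure just described has the form $\rho_a(v)\in F$ for a fixed Presburger-definable set $F\subseteq\N^{H\times\{0,1\}}$. Presburger-definable sets are effectively semi-linear~\cite{GS66}. So for each $\ell\in H$ we can compute a regular language $J_\ell$ over $H\times\{0,1\}$ with image $\{f:f+(\ell,1)\in F\}$.

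The automaton accepts the empty word. On a word starting with $\letter{\ell,a}$, it stores $a$ and checks that $\rho_a$ maps the rest of the word into $J_\ell$. Every accepted word has a non-code as its vector. Conversely, given a nonzero non-code, put first a letter $\letter{\ell,a}$ whose atom witnesses the failure, and order the other letters to match a word of $J_\ell$.
\end{proof}

\subsection{From universality to the other problems}

The remaining reductions follow the pattern of Greibach's theorem~\cite{Greibach68}. Let $\Sigma$ and $\Gamma$ have disjoint sets of labels. For a set $Z$ of vectors over $\Sigma\cup\Gamma$ and a vector $x$ over $\Sigma$, let $Z/x$ be the set of vectors $y$ over $\Gamma$ with $x+y\in Z$.

\begin{lemma}\label{l:slice}
If $Z$ is rational of star-height at most $h$, then so is $Z/x$. If $Z\in\Par{\FMA}$, then $Z/x\in\Par{\FMA}$.
\end{lemma}
\begin{proof}
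For the first assertion, induct on an expression for $Z$, for all $x$ at once. If $Z$ is a singleton, then $Z/x$ is empty or a singleton. For the operations, use
\begin{align*}
\Bigl(\bigcup_iZ_i\Bigr)/x&=\bigcup_i(Z_i/x),\qquad
(Z_1+Z_2)/x=\bigcup_{x=x_1+x_2}(Z_1/x_1+Z_2/x_2),\\
Z^*/x&=(Z/\zero)^*+\bigcup_{\substack{x=x_1+\dots+x_k\\ k\ge0,\ x_j\ne\zero}}(Z/x_1+\dots+Z/x_k).
\end{align*}
The first union stays orbit-finite after the atoms of $x$ are added to its support. The other two unions are finite. None of these identities increases the nesting of stars.

For the second assertion, make the atoms of $x$ constants. Simulate each transition on a letter of $\Sigma$ by an $\varepsilon$-transition, recording in the state which part of $x$ has been used. Accept only if exactly $x$ has been used. Finite-memory automata with $\varepsilon$-transitions recognize only quasi-regular languages; see~\cite[Lemma~5.3]{BKL14} and~\cite[Section~3.2]{Dan26}.
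\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
Item~1 is Lemma~\ref{l:dioph}, and comparison with an automaton accepting all words gives the assertion on Parikh-equivalence.

Let $L_0\subseteq\Sigma^*$ be the language from Lemma~\ref{l:dioph}. For items~2, 3, and~4, let $L_1\subseteq\Gamma^*$ be a copy of $L_{\mathrm{two}}$, $\Lp$, and $L(\Gt)$, respectively, with labels disjoint from those of $\Sigma$. Put
\[
L=L_0\,\Gamma^*\cup\Sigma^*L_1,\qquad Z=\Par L .
\]
Union and concatenation need no additional registers. So we can compute a description of $L$ in $\FMA_1$, $\FMA_2$, and $\CFG_2$, respectively.

If the system has no solution, then $Z$ is the set of all vectors over $\Sigma\cup\Gamma$. This set has star-height one and belongs to $\Par{\FMA}$. Otherwise choose $x\notin\Par{L_0}$ over $\Sigma$. Then $Z/x=\Par{L_1}$. By Lemma~\ref{l:slice}, together with Proposition~\ref{p:known}, Theorem~\ref{t:irr}, and Theorem~\ref{t:cfg}, respectively, $Z$ is not semi-linear, not rational, and not in $\Par{\FMA}$.
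\end{proof}

\section{Concluding remarks}

One register is the exact limit both for rationality and for Parikh's theorem, even over the bare alphabet $\atoms$. The image of a one-register automaton has star-height at most two, but its exact star-height cannot be computed.

Two questions remain. Our undecidability proof uses labels, and we do not know whether star-height one is decidable for one-register automata over $\atoms$ alone. We also do not know whether the \emph{rational} images of $r$-register automata have star-height bounded by a function of $r$. By~\cite{Dan26}, the bound $r+1$ holds for one register and for hierarchical automata.

\end{document}
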